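# Global well-posedness of the cubic Schrödinger equation with Dirichlet forcing on the interval and the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the focusing cubic Schrödinger equation on a bounded interval is globally well-posed for arbitrarily large initial data in $L^2$ and Dirichlet data in $H^{1/2}_{\rm loc}$. On the half-line we prove global well-posedness in $L^2\times H^{1/4}_{\rm loc}$ for both signs of the nonlinearity. The main step is a nonlinear negative-order estimate for the Neumann trace whose right side is linear in the mass.

## 1. Introduction

Consider
$$iu_t+u_{xx}+2\mu|u|^2u=0,\qquad u(\cdot,0)=\varphi,\qquad \mu=\pm1, \tag{1.1}$$
either on $(0,1)$ with $u(0,t)=h_0(t)$ and $u(1,t)=h_1(t)$, or on $\mathbb R_+$ with $u(0,t)=h_0(t)$. The focusing sign is $\mu=1$. The obstacle to a global theory is that mass enters through the boundary:
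$$\tfrac{d}{dt}\|u\|_2^2=2\operatorname{Im}(\bar uu_x)|_{x=0}-2\operatorname{Im}(\bar uu_x)|_{x=1}. \tag{1.2}$$
The last term is absent on the half-line.

### Previous results

Put $s'=(s+1)/2$ on the interval and $s'=(2s+1)/4$ on the half-line. By *$H^s$ data* we mean $\varphi\in H^s$ and $h_j\in H^{s'}_{\rm loc}[0,\infty)$, with $\varphi(j)=h_j(0)$ if $s>1/2$. These boundary exponents are the optimal ones for the linear equation [1]. We use the following result, whose half-line part builds on Holmer [9].

**Local theory** (Bona–Sun–Zhang [1, Theorems 1.1 and 1.2]). *Let $0\le s<5/2$, $s\ne\frac12,\frac32$. For $H^s$ data, (1.1) has a solution in $C([0,T^*];H^s)$, where $T^*>0$ is uniform on bounded sets of data. The solution map is Lipschitz on these sets. The solution is unique, where for $s<1/2$ uniqueness is understood in $L^4_{t,x}$ (interval) or in a Strichartz space (half-line).*

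To my knowledge, the best global results for the nonlinearity $|u|^{p-2}u$ and general boundary data are the following. The cubic equation is $p=4$.

* **Interval.** Global well-posedness holds for $1\le s<5/2$ in the defocusing case, but in the focusing case it is known only for $p\le10/3$ [1, Theorem 1.4]. The focusing cubic equation is therefore not covered, even for smooth data. Fokas and Its [5] represent its solutions, subject to solving a nonlinear system for the Neumann values. The global existence statement in [8] concerns the special boundary values of a constant-amplitude background.
* **Half-line.** The cubic equation is globally well-posed for $1\le s<5/2$ and $h_0\in H^{(s+1)/2}_{\rm loc}$ [1], following Carroll and Bu [3]. Below $H^1$, Fan, Li and Liu [4] recently obtained the first global result, for $p\le3$.

### New results

Let $0\le s\le2$, $s\neq\frac12,\frac32$.

**Theorem A (interval).** *Let $\mu=1$. For all $H^s$ data, the solution on $(0,1)$ is global and belongs to $C([0,\infty);H^s)$. If $\|h_j\|_{H^{1/2}(\mathbb R_+)}\le H$ for $j=0,1$, then*
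$$\log(2+\|u(t)\|_2)\le Ce^{Ct}\log(2+\|\varphi\|_2),\qquad C=C(H). \tag{1.3}$$

**Theorem B (half-line).** *Let $\mu=\pm1$. For all $H^s$ data, in particular for $(\varphi,h_0)\in L^2\times H^{1/4}_{\rm loc}$, the solution on $\mathbb R_+$ is global and belongs to $C([0,\infty);H^s)$.*

In both cases the solution map into $C([0,T];H^s)$ is Lipschitz on bounded sets, for every $T$. The proofs use integrability, so they do not cover other powers. The defocusing equation on the interval below $H^1$ is not treated.

### Method

Ran and Sun [12], extending [1] to a strip, use two devices. The first is a sharp estimate for the linear boundary operator, which costs half a time derivative. Its dual bounds the Neumann trace in $H^{-1/2}_t$ by the mass. The second is a multiplier identity that bounds the Neumann trace of the nonlinear solution in $L^2_t$, at the price of the $H^1$ norm. That price causes the restriction on focusing powers.

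We combine the two: a multiplier argument in the spectral plane proves the negative-order trace estimate for the nonlinear equation itself.

Other borrowed ideas are the Zakharov–Shabat Lax pair [14], the Hasimoto frame [7], the global relation [5], frequency-dependent time intervals [2], and the use of spectral conservation laws at low regularity [6, 10, 11].

## 2. The boundary frame

In Sections 2–4, $u\in C(I;H^2)\cap C^1(I;L^2)$ is a solution on $I=[t_0,t_1]$ with $|I|\le1$, and $M\ge\max(1,\sup_I\|u\|_2^2)$. Let $g=u_x(0,\cdot)$, and let $h\in L^2(\mathbb R)$ be an extension of $u(0,\cdot)$, specified later. Our goal is to estimate
$$\Gamma=\Big|\int_Ig\bar h\,dt\Big|.$$

Write $k=\xi+i\eta=|k|e^{i\alpha}$ with $\eta\ge0$, and $\sigma_3=\operatorname{diag}(1,-1)$. Set
$$Q=\begin{pmatrix}0&u\\-\mu\bar u&0\end{pmatrix},\quad U=-ik\sigma_3+Q,\quad W=i\sigma_3(Q_x+\mu|u|^2),\quad V=2kU+W.$$
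Equation (1.1) is equivalent to $U_t-V_x+[U,V]=0$.

Let $\Theta(x,t)$ solve $\Theta_x=U\Theta$ with $\Theta(0,t)=\mathrm{Id}$. Let $S^x(t,t')$ be the propagator of $\Psi_t=V(x,t)\Psi$. These matrices are entire in $k$ and have determinant one. Since $(\Theta^{-1}V\Theta)_x=\Theta^{-1}U_t\Theta=(\Theta^{-1}\Theta_t)_x$, we have
$$\Theta(x,t)S^0(t,t')=S^x(t,t')\Theta(x,t'). \tag{2.1}$$

Put $[\Psi]^2=\mu|\Psi_1|^2+|\Psi_2|^2$. Where this is positive, the equations $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$ give, respectively,
$$\partial_x\log[\Psi]=-\eta+2\mu\eta\frac{|\Psi_1|^2}{[\Psi]^2},\qquad \partial_t\log[\Psi]=-4\xi\eta+\mu\,\ell(\Psi), \tag{2.2}$$
where
$$\ell(\Psi)=\frac{8\xi\eta|\Psi_1|^2+4\eta\operatorname{Re}(iu\Psi_2\bar\Psi_1)}{[\Psi]^2}.$$
Unless stated otherwise, $\ell$ is evaluated at $x=0$. There, with $r=\Psi_1/\Psi_2$ and $z=2ikr-h$, substitution gives
$$(1+\mu|r|^2)\,\ell=\sin2\alpha\,|z|^2+2\sin\alpha\operatorname{Re}(e^{i\alpha}\bar hz). \tag{2.3}$$

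The *boundary frame* $R(t,t')$, defined for all real $t,t'$, is the propagator of $\Psi_t=1_I(t)W(0,t)\Psi$. It has the form
$$R=\begin{pmatrix}a&b\\-\mu\bar b&\bar a\end{pmatrix}.$$

**Lemma 1.** *Let $0\le t-t'\le1$ and $\omega=M(t-t')^{1/2}$. If $\mu=1$, or if $\omega$ is sufficiently small, then $|b(t,t')|^2+|a(t,t')-1|\lesssim\omega$.*

*Proof.* For $\mu=1$ the frame is unitary, so we may assume that $\omega$ is small. We may also assume $t,t'\in I$. Let $\lambda=(t-t')^{1/2}$. On $[0,\lambda]\times[t',t]$ put $\Phi(x,\tau)=\Theta(x,\tau)|_{k=0}\,R(\tau,t')$. Then
$$\Phi_x=Q\Phi,\qquad \Phi_\tau=i\sigma_3\big((Q\Phi)_x+2\mu|u|^2\Phi\big).$$

Let $m=\sup\|\Phi\|$. The oscillation of $\Phi$ in $x$ is at most $m\omega^{1/2}$. Now average $\Phi$ against a smooth bump of integral one adapted to $(0,\lambda)$. After an integration by parts, the oscillation of this average in $\tau$ is
$$\lesssim m\lambda^2(\lambda^{-3/2}M^{1/2}+\lambda^{-1}M)=m(\omega^{1/2}+\omega).$$
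Hence $m\lesssim1$ and $\Phi=\mathrm{Id}+O(\omega^{1/2})$.

The diagonal entries of $Q\Phi$ are therefore $O(\omega^{1/2}|u|)$. Repeating the argument for the diagonal of $\Phi$ gives $a=1+O(\omega)$. ∎

If $\Psi_t=V(0,t)\Psi$ on $I$ and $\Phi(t)=R(t,t')^{-1}\Psi(t)$, then the Neumann trace drops out of
$$\det(\Phi_t,\Phi)=\det(2kU\Psi,\Psi)=-4ik^2\Psi_1\Psi_2+2k(h\Psi_2^2+\mu\bar h\Psi_1^2). \tag{2.4}$$

**Lemma 2.** *For such a $\Psi$, suppose that $|r(t)|^2$, $|b(t,t')|^2$ and $|a(t,t')-1|$ are at most $\omega\le1/10$ on $J=[t',t'']\subset I$. Then*
$$b(t'',t')=r(t'')-r(t')+2k\int_Jz+O\Big(\omega|r(t')|+\omega|r(t'')|+\omega|k|\int_J(|z|+|h|)\Big). \tag{2.5}$$
*In particular, if $|J|=\delta\sim|k|^{-2}$ and $G=|z|+\omega|h|$, then*
$$\delta^{-1/2}|b(t'',t')|\lesssim|h(t'')-h(t')|+G(t')+G(t'')+\delta^{-1}\int_JG. \tag{2.6}$$

*Proof.* Let $v=\Phi_1/\Phi_2$. Then $v(t')=r(t')$, and
$$\Phi_2/\Psi_2=a+\mu\bar br=1+O(\omega),\qquad b=\bar ar-(a+\mu\bar br)v.$$
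By (2.4), $v_t=-2k(1+O(\omega))(z-\mu\bar hr^2)$. Integration gives (2.5). For (2.6), insert $r=(h+z)/(2ik)$. ∎

From now on $\delta\le1$ is a power of two. Let $a_\delta(t),b_\delta(t)$ be the entries of $R(t+\delta,t)$. A superscript $+$ denotes translation of $t$ by $\delta$, and $D_\delta h=h^+-h$. Define
$$E(\delta)=\frac1\delta\int_{\mathbb R}|b_\delta|^2,\qquad N(\delta)=\frac1\delta\int_{\mathbb R}|1-a_\delta|,\qquad B(\delta)=\frac1\delta\int_{\mathbb R}b_\delta\bar h.$$
To first order, $b_\delta(t)=i\int_t^{t+\delta}1_Ig$. Thus $\sum E(\delta)$ is a nonlinear version of $\|g\|^2_{H^{-1/2}}$, and $\sum\delta^{-1/2}E(\delta)$ is one of $\|g\|^2_{H^{-1/4}}$.

**Lemma 3.** *Let $c_\delta=|1-a_\delta^+||b_\delta|+|1-a_\delta||b_\delta^+|$. For every power of two $\delta_0\le1$,*
$$N(\delta_0)\le\|h\|_2^2+\sum_{\delta<\delta_0}E(\delta), \tag{2.7}$$
$$\Gamma\le|B(\delta_0)|+\sum_{\delta<\delta_0}\Big(\delta^{-1/2}E(\delta)^{1/2}\|D_\delta h\|_2+\frac1\delta\int c_\delta|h|\Big). \tag{2.8}$$

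*Proof.* Since $W(0,\cdot)$ is bounded on $I$, we have $N(\delta)\to\int_I|h|^2$ and $B(\delta)\to i\int_Ig\bar h$ as $\delta\to0$. The group law gives
$$a_{2\delta}=a_\delta^+a_\delta-\mu b_\delta^+\bar b_\delta,\qquad b_{2\delta}=a_\delta^+b_\delta+b_\delta^+\bar a_\delta.$$
The second identity gives $|b_{2\delta}-b_\delta-b_\delta^+|\le c_\delta$. Also $|\int(b_\delta^+-b_\delta)\bar h|\le\|b_\delta\|_2\|D_\delta h\|_2$. Telescoping $B(2\delta)-B(\delta)$ proves (2.8).

Inequality (2.7) is asserted and used only for $\mu=1$. In that case $|a_\delta|\le1$, so the first identity gives $N(2\delta)\le N(\delta)+E(\delta)$, and we telescope again. ∎

## 3. The interval

Let $\mu=1$. Suppose that $h=h_0$ and $h_1$ are extended to $\mathbb R$ with $H^{1/2}$ norms at most $H$. In this section constants may depend on $H$, and $M\ge M_0(H)$ is large. Put
$$A=M|I|+M^{1/2},\qquad j_0=\lceil\tfrac12\log M\rceil.$$
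Let $\delta_0\sim M^{-1}$ be the largest power of two with $2\delta_0\le e^{-2j_0}$.

**Proposition 4.** *We have $\sum_{\delta\le\delta_0}E(\delta)\lesssim A$ and $\Gamma\lesssim A\log M$.*

### 3.1. A superharmonic function

Let $e_2=(0,1)^T$ and $P(\Psi)=|\Psi_1|^2/|\Psi|^2$. Define the following functions of $(t,k)$:
$$w=\Theta(1,t)^{-1}e_2,\qquad F=\eta-\log|w|,\qquad \nu=\Delta_k\log|w|,\qquad \varepsilon=e^{-\eta/2}+1_{\{F>\eta/4\}}.$$
The vector $w$ is entire in $k$ and never zero, so $\nu$ is smooth and nonnegative. Integrals in $d^2k$ are over the upper half-plane.

**Lemma 5.** *For $t\in I$:*

1. *$P(w)\le M/(2\eta)$, and $F\le M/\eta$ when $\eta\ge M$;*
2. *$\int\eta\,\nu\,d^2k\le\pi M$;*
3. *$\int_{|k|\le\kappa}\eta^2\varepsilon\,d^2k\lesssim\kappa M^{3/2}$ for $\kappa\ge1$.*

*Proof.* Let $P(x)=P(\Theta(x,t)w)$, so that $P(1)=0$. By (2.2), $F=2\eta\int_0^1P$. The $x$-equation gives
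$$P_x\ge4\eta P(1-P)-2|u|\sqrt{P(1-P)}\ge2\eta P(1-P)-\frac{|u|^2}{2\eta}.$$
Hence $P(x)+2\eta\int_x^1P(1-P)\le M/(2\eta)$, which proves (1).

Thus $F$ is superharmonic, $0\le F\le2M$, and $F=0$ on the real axis. Its greatest harmonic minorant is bounded with zero boundary values, so it vanishes. The Riesz decomposition gives
$$F(k)=\frac1{2\pi}\int\log\left|\frac{k-\bar k'}{k-k'}\right|\nu(k')\,d^2k'.$$
Put $k=i\kappa$, multiply by $\kappa$, and let $\kappa\to\infty$. Fatou's lemma and (1) give (2).

The logarithm is at most $2\operatorname{Im}k'/|k-k'|$. By (2) and Minkowski's inequality,
$$\int_{|k|\le\kappa}F^{3/2}\,d^2k\lesssim\kappa^{1/2}M^{3/2}.$$
Since $\eta^21_{\{F>\eta/4\}}\le8\kappa^{1/2}F^{3/2}$ on this set, and $\eta^2e^{-\eta/2}$ contributes $O(\kappa)$, we obtain (3). ∎

Let $d(\Psi,\Psi')=|\det(\Psi,\Psi')|/(|\Psi||\Psi'|)$. This equals the norm of the difference of the orthogonal projections onto $\Psi$ and $\Psi'$. It is therefore a unitarily invariant metric on directions, and
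$$d(\Psi,e_2)^2=P(\Psi),\qquad |\ell(\Psi)-\ell(\Psi')|\lesssim\eta(|k|+|h|)\,d(\Psi,\Psi'). \tag{3.1}$$

The next lemma says that, for short times, the direction of $w$ almost solves the time equation at $x=0$.

**Lemma 6.** *If $|k|\ge M^{1/2}/3$, $t,t'\in I$ and $|t-t'|\le1/(16|k|)$, then*
$$d\big(S^0(t,t')w(t'),\,w(t)\big)\le\varepsilon(t)+\varepsilon(t').$$

*Proof.* By (2.1), $\det(S^0w(t'),w(t))=\det(S^1e_2,e_2)$. The Hermitian part of $V$ is $4\xi\eta\sigma_3+2i\eta Q$. Hence, for large $M$,
$$\|S^1\|\,\|(S^0)^{-1}\|\le\exp\big(8|\xi|\eta|t-t'|+4\eta H|t-t'|^{1/2}\big)\le e^\eta.$$
The distance is therefore at most $\min(1,e^{-\eta+F(t)+F(t')})$, which is at most $\varepsilon(t)+\varepsilon(t')$. ∎

### 3.2. The multiplier estimate

Define
$$L(k)=\int_I\ell(w(t,k))\,dt,\qquad f(y)=\int_0^\pi L(e^{y+i\alpha})\sin2\alpha\,d\alpha.$$

**Lemma 7.** *For $j\ge j_0$, let $\chi_j\ge0$ be smooth functions supported in $[j-1,j+1]$, with uniformly bounded $C^2$ norms. Then*
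$$\sum_{j\ge j_0}\Big|\int f\,(4\chi_j-\chi_j'')\,dy\Big|\lesssim A.$$

*Proof.* Fix $j$ and put $\kappa=e^j$. Let $n_j(t)$ be the integral of $\eta\nu(t,k)$ over $\kappa/e\le|k|\le e\kappa$. By Lemma 5(2), $\sum_jn_j(t)\le2\pi M$.

*A partition of $I$.* There is a partition of mesh at most $1/(50\kappa)$ whose nodes $\tau_m$ satisfy
$$\sum_mn_j(\tau_m)\lesssim M+\kappa\int_In_j. \tag{3.2}$$
If $100\kappa|I|\le1$, use only the endpoints. Otherwise divide $I$ into $\lceil100\kappa|I|\rceil$ equal blocks, choose in each a point where $n_j$ is at most its mean, and add the endpoints.

*Subharmonicity.* For an interval $J=[t',t'']$ of the partition, set
$$\Lambda_J^+=\int_J\ell(S^0(t,t')w(t'))\,dt,\qquad \Lambda_J^-=\int_J\ell(S^0(t,t'')w(t''))\,dt.$$
Both vanish for real $k$. By (2.2),
$$\Lambda_J^+=\log|S^0(t'',t')w(t')|-\log|w(t')|+4\xi\eta|J|,$$
$$\Lambda_J^-=\log|w(t'')|-\log|S^0(t',t'')w(t'')|+4\xi\eta|J|.$$
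The logarithm of the norm of an entire vector is subharmonic, and $\xi\eta$ is harmonic. Therefore
$$-\Delta\Lambda_J^+\le\nu(t'),\qquad \Delta\Lambda_J^-\le\nu(t''). \tag{3.3}$$

*Testing.* With $y=\log|k|$, let $\beta$ be either of the nonnegative functions
$$\chi_j(y)(2\sin\alpha+\sin2\alpha),\qquad 2\chi_j(y)\sin\alpha.$$
Then $\beta\lesssim\eta/\kappa$ and $|\Delta\beta|\lesssim\eta/\kappa^3$. Both $\beta$ and $\Lambda_J^\pm$ vanish on the real axis, so Green's identity has no boundary term. By (3.2) and (3.3),
$$\mp\int\sum_J\Lambda_J^\pm\,\Delta\beta\,d^2k\le C\Big(\frac M\kappa+\int_In_j\Big).$$

Lemma 6, (3.1) and Lemma 5(3) give
$$\int\Big|L-\sum_J\Lambda_J^\pm\Big||\Delta\beta|\,d^2k\lesssim\kappa^{-3}\cdot\kappa M^{3/2}\int_I(\kappa+|h|)\,dt\lesssim\frac{AM^{1/2}}\kappa.$$
Using both signs, and $M\le AM^{1/2}$, we get
$$\Big|\int L\,\Delta\beta\,d^2k\Big|\lesssim\frac{AM^{1/2}}{\kappa}+\int_In_j.$$

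Subtract the two choices of $\beta$ and note that
$$-\int L\,\Delta(\chi_j\sin2\alpha)\,d^2k=\int f\,(4\chi_j-\chi_j'')\,dy.$$
Summing over $j\ge j_0$ finishes the proof. ∎

### 3.3. Coercivity

Let $\delta(y)$ be the power of two with $\delta(y)\le e^{-2y}<2\delta(y)$.

**Lemma 8.** *There are $c>0$ and $\mathcal E\ge0$ such that $\int_{j_0}^\infty\mathcal E\,dy\lesssim A$ and*
$$f(y)\ge cE(\delta(y))-\mathcal E(y)\qquad(y\ge j_0).$$

*Proof.* Write $\rho=|k|=e^y$ and $\delta=\delta(y)$. Since $8\xi\eta=4\rho^2\sin2\alpha$, Young's inequality gives
$$\ell(w)\sin2\alpha\ge2\rho^2\sin^22\alpha\,P(w)-2\sin^2\alpha\,|h|^2. \tag{3.4}$$
By Lemma 1, the times $t$ for which $[t,t+\delta]\not\subset I$ contribute $O(\min(1,M/\rho))$ to $E(\delta)$.

**Case 1: $\rho\le M^8$.** Suppose $[t,t+\delta]\subset I$. Put $\Psi(\tau)=S^0(\tau,t)w(t)$ and $\Phi(\tau)=R(\tau,t)^{-1}\Psi(\tau)$. By (2.4), the speed of $\Phi$ in the metric $d$ is at most $4\rho^2P(\Psi)^{1/2}+2\rho|h|$. The triangle inequality gives
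$$|b_\delta(t)|=d(R(t+\delta,t)e_2,e_2)\le d(e_2,\Psi(t))+d(\Phi(t),\Phi(t+\delta))+d(\Psi(t+\delta),e_2).$$
With $G_0=P(w)^{1/2}+\varepsilon+|h|/\rho$, Lemma 6 now yields
$$|b_\delta(t)|\lesssim G_0(t)+G_0(t+\delta)+\delta^{-1}\int_t^{t+\delta}G_0.$$
Hence $E(\delta)\lesssim1+\rho^2\int_I(P(w)+\varepsilon)\,dt$.

Average this over $\pi/6\le\alpha\le\pi/3$ and use (3.4). The claimed lower bound follows with
$$\mathcal E(y)=C+Ce^{2y}\int_I\int_{\pi/6}^{\pi/3}\varepsilon\,d\alpha\,dt.$$
By Lemma 5(3), the integral of $\mathcal E$ over this range of $y$ is
$$\lesssim\log M+|I|\sum_{j\ge j_0}e^{-j}M^{3/2}\lesssim A.$$

**Case 2: $\rho>M^8$.** Put $\omega=\rho^{-1/8}$. If $\eta<\rho^{1/2}$, then (3.4) gives $L\sin2\alpha\ge-C/\rho$.

Suppose $\eta\ge\rho^{1/2}$. Set $r=w_1/w_2$ and $z=2ikr-h$, and write $\|z\|=\|z\|_{L^2(I)}$. On intervals of length at most $1/(16\rho)$, Lemmas 1 and 5 give
$$|r|+|b|+|a-1|\lesssim\rho^{-3/16},\qquad\varepsilon=e^{-\eta/2}.$$
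Apply Lemma 2 to $S^0(t,t')w(t')$ and use Lemma 6. It follows that (2.5) holds on these intervals for the present $r$ and $z$, with an additional error $O(\rho^{-2})$. We use this at two time scales.

First take $|J|=\delta$. Since $\|D_\delta h\|_2^2\lesssim\delta$, (2.6) gives
$$E(\delta)\lesssim\|z\|^2+\omega. \tag{3.5}$$

Next tile $\mathbb R$ by intervals of length $1/(16\rho)$. For the intersection $J$ of a tile with $I$, (2.5) gives
$$\Big|\int_Jz\Big|\lesssim\frac\omega\rho+\omega\int_J(|z|+|h|).$$
Let $h^*$ equal the mean of $h$ on each tile. Then $\|h^*\|_2\lesssim1$ and $\|h-h^*\|_2\lesssim\rho^{-1/2}$, because $h\in H^{1/2}$. Multiplying the last display by $|h^*|$ and summing over tiles, we obtain
$$\Big|\int_I\bar hz\Big|\lesssim\omega(1+\|z\|).$$

Consequently (2.3) gives
$$L\sin2\alpha\ge\tfrac12\sin^22\alpha\,\|z\|^2-C\omega|\sin2\alpha|(1+\|z\|)\ge\tfrac14\sin^22\alpha\,\|z\|^2-C\omega.$$
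Integrate in $\alpha$ and use (3.5). The claim follows with $\mathcal E(y)=Ce^{-y/8}$. ∎

### 3.4. Proof of Proposition 4

Choose a smooth $\theta\ge0$ supported in $[-1,1]$ with $\sum_j\theta(y-j)=1$. Put
$$\psi_n(y)=(1+e^{3(y-n)/2})^{-1}.$$
Since $|\psi_n''|\le\frac94\psi_n$, we have $\psi_n\le4\psi_n-\psi_n''\le7$.

Apply Lemma 7 with $\chi_j=\psi_n\,\theta(\cdot-j)$. Lemma 5(1) gives $|f(y)|\lesssim Me^y$, so we may sum in $j$ under the integral. On $[j_0-1,j_0]$ the bound $P\le1$ gives $|f|\lesssim A$. Therefore
$$\int_{j_0}^\infty f\,(4\psi_n-\psi_n'')\,dy\le CA,$$
uniformly in $n$. By Lemma 8, $\int_{j_0}^\infty E(\delta(y))\psi_n\,dy\lesssim A$. Letting $n\to\infty$ proves $\sum_{\delta\le\delta_0}E(\delta)\lesssim A$.

It remains to bound the terms in (2.8). Since $\sum\delta^{-1}\|D_\delta h\|_2^2\lesssim1$, the terms containing $D_\delta h$ sum to $O(A^{1/2})$.

By (2.7), $N(\delta)\lesssim A$ for $\delta\le\delta_0$. Cauchy–Schwarz and Lemma 1 then give
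$$\frac1\delta\int c_\delta\lesssim E(\delta)^{1/2}\big(A\min(1,M\delta^{1/2})\big)^{1/2}.$$
Split $h$ at frequency $\delta^{-4}$. The low part is $O(\log^{1/2}(1/\delta))$ in $L^\infty$, and the high part is $O(\delta^2)$ in $L^2$. Since $c_\delta$ is bounded and has support of bounded length,
$$\sum_{\delta<\delta_0}\frac1\delta\int c_\delta|h|\lesssim1+A\Big(\sum_\delta\log(1/\delta)\min(1,M\delta^{1/2})\Big)^{1/2}\lesssim A\log M.$$

Finally, $|b_{\delta_0}|\le1$ and its support has length at most $|I|+\delta_0$. The same splitting gives $|B(\delta_0)|\lesssim A\log^{1/2}M$. ∎

## 4. The half-line

Now let $\mu=\pm1$, and let $h$ be $u(0,\cdot)$ extended by zero outside $I$. Constants in this section are absolute.

**Proposition 9.** *With $Y=\|h\|_{\dot H^{1/4}}^2+M\|h\|_2^2$, we have $\Gamma\lesssim(MY)^{1/2}+Y$.*

*Proof.* Put $K=C_0M$, where $C_0$ is a large absolute constant.

**Step 1: the decaying solution.** For $\eta\ge K$, the equation
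$$r(x)=-\int_x^\infty e^{2ik(x'-x)}(u+\mu\bar ur^2)(x')\,dx'$$
defines a contraction on the ball $\|r\|_\infty^2\le M/\eta$. Its solution is holomorphic in $k$ and $C^1$ in $t$. Let $r_1$ be the term linear in $u$. Young's inequality gives
$$\|r\|_2\lesssim\frac{M^{1/2}}\eta,\qquad\|r-r_1\|_2\lesssim\frac{M^{3/2}}{\eta^2},\qquad\|r-r_1\|_\infty\lesssim\frac{M^{3/2}}{\eta^{3/2}}. \tag{4.1}$$

The function $q=r_t-V_{12}-2V_{11}r+V_{21}r^2$ is bounded. By the zero-curvature equation it satisfies $q_x=(-2ik+2\mu\bar ur)q$. Since $\bar ur\in L^1$, nonzero solutions grow like $e^{2\eta x}$. Hence $q=0$.

So $r=\Psi_1/\Psi_2$ for a simultaneous solution $\Psi$ of the Lax pair. Integrate (2.2) around $[0,X]\times I$ and let $X\to\infty$. This gives
$$\int_I\ell\,dt=F(t_0,k)-F(t_1,k),\qquad F:=\int_0^\infty\frac{2\eta|r|^2}{1+\mu|r|^2}\,dx. \tag{4.2}$$

**Step 2: two rays.** Let $k_\pm=iK+\rho n_\pm$, where $n_\pm=(\pm1+i)/\sqrt2$ and $\rho\ge0$. On these rays $|k|\sim\eta\sim K+\rho$. We claim that for each $t\in I$,
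$$\int_0^\infty|r(0,t;k_\pm)|^2\,d\rho+\int_0^\infty|F(t,k_+)-F(t,k_-)|\,d\rho\lesssim M. \tag{4.3}$$

The Laplace transform is bounded on $L^2(\mathbb R_+)$, so $\int|r_1(0)|^2d\rho\lesssim M$. Together with (4.1), this bounds the first integral.

For the second, extend $u$ by zero to $x<0$. Plancherel's theorem and (4.1) give
$$F=\int_{\mathbb R}\frac{2\eta\,|\hat u(\zeta)|^2}{|\zeta+2k|^2}\,d\zeta-\frac12|r_1(0)|^2+O(M^2/\eta^2).$$
The kernels at $k_+$ and $k_-$ differ by $O(\eta^2|\zeta|/(\zeta^2+\eta^2)^2)$. The integral of this in $\rho$ is bounded uniformly in $\zeta$, which proves (4.3).

**Step 3: the multiplier estimate.** From now on $r$ is evaluated at $x=0$, and $z=2ikr-h$. Put $\gamma=\rho/(\rho+K)$. On the rays,
$$\pm\sin2\alpha\ge\gamma,\qquad\frac{2\gamma\sin\alpha\,e^{i\alpha}}{1+\mu|r|^2}=\sqrt2\,n_\pm\Big(1-\frac{iK}k\Big)+O\Big(\frac{\gamma K}{|k|}\Big).$$
By (2.3) and Young's inequality,
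$$\pm\gamma\,\ell(k_\pm)\ge\tfrac14\gamma^2|z|^2\pm\sqrt2\operatorname{Re}\Big[\bar h\Big(1-\frac{iK}k\Big)z\,n_\pm\Big]-C\frac{K^2}{|k|^2}|h|^2. \tag{4.4}$$

Integrate by parts twice in $r_1$, and use $u\in C(I;H^2)$ and $r-r_1=O_u(\eta^{-3})$. This shows that $2ikz\to-g$ as $k\to\infty$ between the rays, uniformly in $t$. Cauchy's theorem in this sector therefore gives
$$\lim_{\Lambda\to\infty}\sum_\pm\pm\int_0^\Lambda\Big(1-\frac{iK}{k_\pm}\Big)z(k_\pm)\,n_\pm\,d\rho=\frac\pi4g.$$
Sum (4.4) over the two signs and integrate in $\rho$ and $t$. By (4.2) and (4.3),
$$\int_K^\infty\|z(k_+)\|_{L^2(I)}^2\,d\rho\lesssim M+Y+\Gamma. \tag{4.5}$$

**Step 4: the flux.** Let $\delta_0$ be the largest power of two not exceeding $K^{-2}$. For $\delta\le\delta_0$ put
$$Y_\delta=\|D_\delta h\|_2^2+M^2\delta\|h\|_2^2.$$
Then $\sum_{\delta\le\delta_0}\delta^{-1/2}Y_\delta\lesssim Y$.

Take $\delta^{-1/2}\le\rho\le2\delta^{-1/2}$. By Lemma 1, Lemma 2 applies on $[t,t+\delta]\cap I$ with $\omega=CM\delta^{1/2}$, which is small when $C_0$ is large. Use (2.6) when $[t,t+\delta]\subset I$, and (2.5) when this interval contains an endpoint of $I$. The result is
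$$E(\delta)\lesssim\|z(k_+)\|_{L^2(I)}^2+Y_\delta+|r(t_0;k_+)|^2+|r(t_1;k_+)|^2.$$
Integrate over this range of $\rho$ and sum in $\delta$. By (4.3) and (4.5),
$$\sum_{\delta\le\delta_0}\delta^{-1/2}E(\delta)\lesssim M+Y+\Gamma.$$

Lemma 1 gives $\delta^{-1}\int c_\delta|h|\lesssim ME(\delta)^{1/2}\|h\|_2$. The same bound, with $\delta=\delta_0$, holds for $|B(\delta_0)|$. Hence (2.8) yields
$$\Gamma\lesssim\sum_{\delta\le\delta_0}\delta^{-1/2}E(\delta)^{1/2}Y_\delta^{1/2}\lesssim(M+Y+\Gamma)^{1/2}Y^{1/2}.$$
Since $\Gamma$ is finite, it can be absorbed into the left side. ∎

## 5. Proof of Theorems A and B

**Mass bound on the interval.** Let $u$ be an $H^2$ solution. Proposition 4 also applies at $x=1$, by reflection. Let $n_0$ be the least integer with $2^{n_0}>\max(M_0,\|\varphi\|_2^2)$. For $n\ge n_0$, let $\tau_n$ be the first time at which $\|u\|_2^2=2^n$.

If $I=[\tau_n,\tau_{n+1}]$ has length at most one, take $M=2^{n+1}$. By (1.2) and Proposition 4,
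$$M/2\le C(M|I|+M^{1/2})\log M.$$
After enlarging $M_0$, we get $\tau_{n+1}-\tau_n\ge c/n$ in all cases. Hence $\tau_n\ge c\log(n/n_0)$. This proves (1.3) for as long as the $H^2$ solution exists.

**Mass bound on the half-line.** Take $M=1+\sup_I\|u\|_2^2$. By (1.2) and Proposition 9,
$$M\le2(1+\|u(t_0)\|_2^2)+CY.$$
Multiplication by $1_I$ is bounded on $H^{1/4}(\mathbb R)$, uniformly in $I$. If $\|h_0\|_{L^2(I)}$ is below an absolute constant, it follows that
$$M\le4(1+\|u(t_0)\|_2^2)+C\|h_0\|_{H^{1/4}}^2.$$
Any $[0,T]$ is a union of $O(1+T+\|h_0\|_2^2)$ such intervals. So the mass is bounded in terms of $T$ and the $L^2\times H^{1/4}$ norm of the data.

The remaining steps are the same in both cases. Fix $T$ and cut off the boundary data after time $T+1$. Let $\mathcal X_s$ be the space of $H^s$ data $D=(\varphi,(h_j))$ with $h_j\in H^{s'}(\mathbb R_+)$. Constants now depend on $T$ and on a bound for $\|D\|_{\mathcal X_0}$.

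**The case $s=2$.** The mass bound allows us to iterate the local $L^2$ Lipschitz estimate for the two solutions $u$ and $u(\cdot+\epsilon)$ a bounded number of times. Divide by $\epsilon$ and let $\epsilon\to0$. The exponent $s'$ increases by exactly one between $s=0$ and $s=2$, so
$$\|u_t(t)\|_2\lesssim\|u_t(0)\|_2+\|D\|_{\mathcal X_2}.$$
The equation and the inequality $\|v\|_6^3\lesssim\|v\|_2^{5/2}\|v\|_{H^2}^{1/2}$ then give
$$\|u(t)\|_{H^2}\lesssim\|D\|_{\mathcal X_2}\qquad(t\le T). \tag{5.1}$$
Hence $H^2$ solutions are global.

**The case $s=0$.** The space $\mathcal X_2$ is dense in $\mathcal X_0$. By iterated Lipschitz dependence, an $L^2$ solution is a limit of $H^2$ solutions on each compact subinterval of its lifespan. It therefore obeys the same mass bounds and is global. The map $D\mapsto u(t)\in L^2$ is Lipschitz on bounded subsets of $\mathcal X_0$.

**The case $0<s<2$.** We use nonlinear interpolation [13]. First, $\mathcal X_s\subset(\mathcal X_0,\mathcal X_2)_{s/2,2}$ continuously. Indeed, when $s'>1/2$, subtract a smooth compatible datum to arrange $h_j(0)=0$. Then $\varphi\in(L^2,H^2\cap H^1_0)_{s/2,2}$. The zero extensions of the $h_j$ lie in $H^{s'}(\mathbb R)$, and they can be regularized by mollifiers supported in $t>0$.

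For $\lambda>0$, choose $D=D_0+D_2$ with
$$\|D_0\|_{\mathcal X_0}+\lambda\|D_2\|_{\mathcal X_2}\le2\mathcal K(\lambda,D),$$
where $\mathcal K$ is Peetre's functional. Then $\|D_2\|_{\mathcal X_0}\le3\|D\|_{\mathcal X_0}$. Comparing $u$ with the solution having data $D_2$, the $L^2$ Lipschitz bound and (5.1) give
$$\mathcal K(\lambda,u(t);L^2,H^2)\lesssim\mathcal K(\lambda,D).$$
Thus $\|u(t)\|_{H^s}\lesssim\|D\|_{\mathcal X_s}$ for $t\le T$. The local $H^s$ solution agrees with $u$ by uniqueness, so it is global. Iterating the local theory gives the stated Lipschitz dependence. ∎
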